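# Loop Termination with One Variable and Two Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $3x+1$ iteration is a linear-constraint loop with one integer variable and two paths. We prove that loops of this shape are Turing complete. There are positive rationals $\alpha,\beta,\delta$ for which it is undecidable whether the loop with the paths $0\le \alpha x-x'<\frac12$ and $0\le x'-\beta x-\delta<\frac12$ terminates from a given integer. The choice $(\frac12,\frac32,\frac12)$ is the $3x+1$ loop. We also obtain a deterministic Collatz-like mapping with two branches for which reaching a fixed residue class is undecidable. Earlier undecidability results need many paths or several variables. Our theorems are unconditional. Under Carelli's Reachability Conjecture they are also optimal, because a single path of the same kind is then decidable.

## 1 Introduction

A central question in termination analysis is how simple a program can be while its termination is undecidable. For loops given by linear inequalities there are two basic measures of size: the number of variables and the number of paths, each path being a convex polyhedron of allowed transitions. The survey [3] covers this area.

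The decidability results concern a single path and termination from all initial states. Deterministic affine loops are decidable over $\mathbb R$ [13], $\mathbb Q$ [4] and $\mathbb Z$ [7]. Karimov, Ouaknine and Worrell [8] recently proved decidability for arbitrary single-path loops over $\mathbb R$. Over $\mathbb Z$, Carelli [5] showed that one variable already leads to open problems about Collatz-like sequences. He proved decidability in that case under his Reachability Conjecture, a weak form of a conjecture of Matthews and Watts [11].

The undecidability results for several paths fall into two groups. Conway [6] uses one variable and one path for each residue class of a large modulus. Kaščák [9] gave a universal mapping with modulus 396, and Kurtz and Simon [10] treated termination from all states. In the other group, Ben-Amram, Genaim and Masud [2] use two paths and many variables, and Ben-Amram [1] uses two variables and a piecewise affine update.

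Between these groups lies the case of one variable and two paths, which contains the Collatz problem itself. Consider the loop

$$0\le \alpha x-x'<\tfrac12\qquad\text{or}\qquad 0\le x'-\beta x-\delta<\tfrac12, \tag{1}$$

and its deterministic version

$$T(x)=\begin{cases}\lfloor \alpha x\rfloor&\text{if }\{\alpha x\}<\frac12,\\ \lceil \beta x+\delta\rceil&\text{otherwise.}\end{cases} \tag{2}$$

For $(\alpha,\beta,\delta)=(\frac12,\frac32,\frac12)$, both send an even $x$ to $x/2$ and an odd $x$ to $(3x+1)/2$.

Our main result is that, for another fixed choice of the three rationals, termination of (1) from a given integer is undecidable. For the same choice it is undecidable whether an orbit of $T$ meets a fixed residue class. To our knowledge, these are the first such results with one variable and two branches. As a consequence, termination from all states is undecidable with two variables and three paths. We do not settle termination from all states with one variable and two paths.

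Two ingredients of the proof are classical: Conway's encoding of counter machines by multiplication [6], and Minsky's technique of multiplying a number while moving it between two counters [12]. The difficulty is that two paths leave no evident place for the finite control. We keep the state in the form $\lfloor y\rfloor$, where $y$ is an exact product of the slopes with a fixed rational. The exponents of two primes in $y$ are the counters. The fractional part of $y$ runs through a periodic table, encoded in $\delta$, which serves as the program.

The paper is organized as follows.

**Section 2** fixes notation, treats a single path, and recalls Conway's encoding.

**Section 3** lays out the program as a system of routes around a circle.

**Section 4** chooses $\alpha$, $\beta$ and $\delta$.

**Section 5** states the main theorems and derives them from a description of one round of the simulation.

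**Section 6** contains the proofs deferred from Sections 3–5.

**Section 7** concludes.

## 2 Preliminaries

### 2.1 Notation

We write $\{y\}=y-\lfloor y\rfloor$. A rational is *$m$-integral* if its denominator is coprime to $m$. For rationals $u,v$, the congruence $u\equiv v\pmod m$ means that $(u-v)/m$ is $m$-integral. If $u$ is $m$-integral, then $u\bmod m$ is the integer in $[0,m)$ congruent to $u$.

### 2.2 Loops

A *loop* with $n$ variables and $k$ *paths* is a union of $k$ rational polyhedra in $\mathbb R^{2n}$. States are integer vectors, so strict inequalities can be made non-strict by clearing denominators. A *trace* is a sequence of states in which each consecutive pair lies in some path. The loop *terminates from* $x$ if no infinite trace starts at $x$. A state with no successor is *stuck*.

In (1), path 1 is enabled at $x$ exactly when $\{\alpha x\}<\frac12$, and it leads to $\lfloor\alpha x\rfloor$. Path 2 is enabled exactly when $\{\beta x+\delta\}\notin(0,\frac12]$, and it leads to $\lceil\beta x+\delta\rceil$.

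### 2.3 A single path

Let $d\ge2$, let $m$ be coprime to $d$, and let $a\in\mathbb Z$. The mapping $x\mapsto\lfloor(mx-a)/d\rfloor$ is called a *weak Collatz mapping* [5].

**Conjecture 1 (Reachability Conjecture [5]).** Every unbounded orbit of a weak Collatz mapping contains an $x$ with $d\mid mx-a$.

A *strip* is a path $a+1\le mx-dx'\le a+k$ with integer coefficients, $d\ge1$ and $\gcd(m,d)=1$. Both paths of (1) are strips. The following observation is implicit in [5], and it is our only use of the conjecture.

**Proposition 2.** If Conjecture 1 holds, termination of a single strip from a given state is decidable.

*Proof.* If $k\ge d$, every state has a successor, and if $k\le0$, none has. Otherwise the transitions are steps of a weak Collatz mapping, and every $x$ with $d\mid mx-a$ is stuck. By the conjecture, the trace either stops or repeats a state, so simulation decides the problem. ∎

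### 2.4 Counter machines

Fix a deterministic two-counter machine with states $1,\dots,s$. It starts in state 1 with counters $(m,0)$ and halts in state $s$. By [12], we may choose it so that its set of halting inputs $m$ is $\Sigma^0_1$-complete. We may also assume that every instruction changes the state and that both counters are zero when the machine halts.

Choose distinct primes $p_1,\dots,p_s>7$ and put $P=15\,p_1\cdots p_s$. The *code* of state $i$ with counters $(m_1,m_2)$ is $G=p_i3^{m_1}5^{m_2}$. The halting configuration has code $h=p_s$.

A residue $r\in[1,P)$ is *live* if exactly one $p_i$ divides it and $i\ne s$. For each live $r$ there is a positive integer $c^0_r\ne P$, with $P\mid c_r^0r$, such that one step of the machine sends every code $G\equiv r\pmod P$ to $c^0_rG/P$.

## 3 Routes

This section is purely combinatorial. We design routes around a circle so that the distance covered in a prescribed time performs one multiplication.

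### 3.1 Parameters

For live $r$, let $\omega_r$ be the largest divisor of $c^0_r-P$ whose prime factors all divide $P$. Put

$$\Lambda=\sum_r\omega_r,\qquad b_0=3\Lambda+3,\qquad b=(P+1)b_0 .$$

Choose $K\equiv1\pmod{P\prod_r\omega_r}$ so large that $c_r=Kc^0_r$ satisfies $c_r-P\ge6b^2$ for all live $r$. Then $(c_r-P)/\omega_r$ is an integer coprime to $P$. Using $c_r$ in place of $c^0_r$ multiplies the codes by powers of $K$ and does not change their residues modulo $P$.

Fix an integer $n_*\ge 2b+\max_r(c_r-P)/b$ and put $g=1+bn_*$. Let $\ell$ be a common multiple of the numbers $(c_r-P)/\omega_r$ that is coprime to $P$, and put $L=b\ell$. We take $\ell$ large enough for Lemma 3 below and for

$$L\ge 2b^2+Pb(n_*+2). \tag{3}$$

For live $r$ and $i\ge1$, define

$$t_r(i)=b\left\lfloor \frac{\ell i}{c_r-P}+1-\frac rP\right\rfloor .$$

The increment $t_r(i+1)-t_r(i)$ depends only on $r$ and $i\bmod\omega_r$.

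### 3.2 Positions

*Positions* are the residues modulo $L$. A *step* goes from $j$ to $j+1$, and a *jump of size $n$* goes from $j$ to $j+1+bn$. Each takes one unit of time. We name the following positions.

- The *entries* are $e_r=b_0(P-r)$, for $r$ live or $r=h$.
- The *lanes* are $3,6,\dots,3\Lambda$. We label them bijectively as $\lambda(r,i)$, for $r$ live and $i$ modulo $\omega_r$.
- The *approach positions* of a lane $\lambda$ are $L+\lambda-m(2b+1)$, for $1\le m\le\lambda-1$.
- The *detector* of a lane $\lambda$ is $L-2b(\lambda-1)$. It immediately precedes the lowest approach position of $\lambda$. We write $d(r,i)$ for the detector of $\lambda(r,i)$.
- The *runway* consists of $L-b+1,\dots,L-1$.

**Lemma 3.** For all sufficiently large $\ell$ there are sequences of jumps, called *corridors*, as follows:

1. for each live $r$, an *entry corridor* from $e_r+g$ to $d(r,1)$ with $t_r(1)-e_r-1$ jumps;
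2. for each live $r$ and $1\le i\le\omega_r$, a corridor from $\lambda(r,i)+g$ to $d(r,i+1)$ with $t_r(i+1)-t_r(i)-\lambda(r,i)-1$ jumps.

All jump sizes lie in $[1,n_*]$. The interior positions of the corridors lie in $[g+4b^2,\,L-4b^2]$ and are pairwise at distance at least 2.

*Sketch of proof.* The average jump is long compared with the number of corridors, so collisions can be avoided greedily. The proof is in Section 6.1.

The following positions are *vertices*. Each has one assigned jump.

| Vertex | Size of the jump | Destination |
|---|---|---|
| lane $\lambda$ | $n_*$ | $\lambda+g$ |
| entry $e_r$, $r$ live | $n_*$ | $e_r+g$ |
| first or interior position of a corridor | as in Lemma 3 | next position of the corridor |
| approach position of $\lambda$ | $2$ | next approach position, or $\lambda$ |
| detector of $\lambda$ | $2\lambda-3$ | $L-b+1$ |

The *closed* positions are $1$, $e_h+1$, and $j+1$ for every vertex $j$ that is not a detector.

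No vertex is listed twice. Moreover, the vertices, the closed positions, the runway and $\{0,e_h\}$ are pairwise disjoint. To see this, note that lanes and entries are distinct positive multiples of 3 below $Pb_0$, and that corridors start at translates of these by $g$. Lemma 3 separates the interior positions. Finally, the detector of $\lambda$, its approach positions and their successors lie in $(L-2b^2,L-b)$. Modulo $2b+1$ they are congruent to $L+\lambda-1$, $L+\lambda$ and $L+\lambda+1$, respectively.

The *route* of a live $r$ starts at position 0 at time 0 and steps to $e_r$. From then on it steps at detectors and takes the assigned jump at every other vertex.

**Lemma 4.** Let $N$ be a positive multiple of $\ell$ such that $r=N\bmod P$ is live. Put $k_0=b(\lfloor N/P\rfloor+1)$. At time $k_0$ the route of $r$ is at a detector. If it then takes the jump of that detector and steps along the runway, it reaches position 0 at time $k_0+b$. The total distance covered is $bc_rN/P-bN$.

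## 4 The Coefficients

### 4.1 The slopes

Put

$$Q=7^{Pb},\qquad H=Q^{n_*+1},\qquad \varepsilon=\frac1{10Q},\qquad q=\lfloor Q/4\rfloor .$$

Let $X>(H+2)/\varepsilon$ be a multiple of $2PH(H+2)$, and put $M=X^L-1$. Choose $w>X$ with

$$w\equiv1\pmod X,\qquad 7w\equiv X\pmod M,$$

and put $\kappa=7w$. The numbers $M$, $P$ and $H\kappa^L$ are pairwise coprime, and $H\kappa$ is coprime to $2(H+2)$. By Dirichlet's theorem there is a prime $B>2Q\kappa^g/\varepsilon$ with

$$B\equiv7^P\pmod M,\qquad B\equiv2\pmod P,\qquad (H+2)B\equiv2\pmod{H\kappa^L}.$$

Define

$$\gamma=B/7^P,\qquad \alpha=\kappa/\gamma,\qquad \beta=\gamma^b=B^b/Q .$$

We shall use the following consequences:

$$w\equiv B\equiv1 \pmod H,\qquad \kappa\equiv X,\ \ \gamma\equiv1\pmod M,\qquad \alpha(\kappa^{g-1}+1)<\varepsilon. \tag{4}$$

Since $B\equiv2\pmod P$ and $P$ is odd, $B^b(B-1)$ is coprime to $P$. Fix a positive multiple $C$ of $B^b(B-1)$ with $\ell C\equiv1\pmod P$. Then $\kappa^C\equiv1\pmod{B^{b+1}}$.

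For $D\in\mathbb Z$ and $k<0$, let $\rho(D,k)$ be the unique number in $[0,1)\cap B^k\mathbb Z$ such that

$$\kappa^D\,7^{-P(k+1)-1}B^k-\rho(D,k)$$

is $B$-integral. These numbers will be the contributions of the prime $B$ to fractional parts.

**Lemma 5.**

1. We have $\rho(1,-1)=w/B$, $\ \rho(0,-b)=7^{-P-1}Q/B^b$ and $\rho(1,-b-1)=wQ/B^{b+1}$. All three are less than $\varepsilon$.
2. For $1\le D\le L$ we have $|\rho(-D,-1)-\frac12|<\varepsilon$.

### 4.2 The offset

We now prescribe a rational $f_j$ for each position $j$, both as a real number and modulo $H$. The real values will govern path 1, and the residues will govern path 2.

Suppose $j$ is a live entry $e_r$, or a position of the entry corridor of $r$ other than the last. Let $t$ be the time at which the route of $r$ visits $j$ in its first lap, and put

$$\eta_j=(Q-1)\,7^{\,b(r-P)+j+Pt}.$$

The exponent is 0 at $e_r$ and positive afterwards. For every other vertex put $\eta_j=0$.

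For a runway position $L-s$, put $\rho_s=\rho(-s,s-b)$. Choose $\psi_s\in[\frac1{10},\frac9{10}]$ with $\{\psi_s+\rho_s\}\in[\frac18,\frac38]$, and put $\theta_s=\lfloor\psi_s+\rho_s\rfloor$. By Lemma 5 we may take $\psi_{b-1}=\frac34$, and we do so.

**Lemma 6.** There are $f_j\in\frac1M\mathbb Z$, indexed by positions, with $Xf_j-f_{j+1}\in\mathbb Z$ for all $j$ and with the following properties.

| Position $j$ | $f_j$ is within $\varepsilon$ of | Congruence modulo $H$ |
|---|---|---|
| $0$ | $\frac14$ | $f_0\equiv0$ |
| vertex with a jump of size $n$ | $\frac14$ | $\eta_j-f_j\equiv Q^{n-1}(Q-1)$ |
| closed | $\frac12+3\varepsilon$ | $-f_j\equiv q$ |
| runway position $L-s$ | $\psi_s$ | $\theta_s-\rho_s-f_j\equiv q$ |
| any other | $\frac14$ | $-f_j\equiv q$ |

*Sketch of proof.* Take the shifts of a periodic base-$X$ expansion. Each digit fixes the size of one $f_j$ and the residue of the next. The proof is in Section 6.2.

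Define

$$\delta=(\beta-1)f_0 .$$

By the Chinese remainder theorem, choose a positive $y_0\in f_0+\mathbb Z$ with

$$y_0\equiv Q-1\pmod H,\qquad 7^{P+1}y_0\equiv1\pmod{B^{b+1}}.$$

For $\sigma\ge0$ and $k\in\mathbb Z$, put

$$Y(\sigma,k)=y_0\,\kappa^\sigma\gamma^k .$$

Multiplication by $\alpha$ sends $(\sigma,k)$ to $(\sigma+1,k-1)$, and multiplication by $\beta$ sends it to $(\sigma,k+b)$.

**Lemma 7.** Let $\sigma\ge0$ and $k\in\mathbb Z$.

1. For every $z\in f_0+\mathbb Z$, we have $\kappa^\sigma\gamma^kz-f_\sigma\in\mathbb Z[\frac1{7B}]$.
2. We have $Y(\sigma,k)=7^{\sigma-Pk}u$ for some $u\equiv Q-1\pmod H$.
3. If $0\le Pk\le\sigma$, then $\{Y(\sigma,k)\}=f_\sigma$.
4. If $-b-1\le k<0$ and $\sigma\equiv D\pmod C$, then $\{Y(\sigma,k)\}=\{f_\sigma+\rho(D,k)\}$.

## 5 The Simulation

From now on, (1) and (2) have the coefficients chosen in Section 4. The next two theorems are our main results.

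**Theorem 8.** The set of integers from which the one-variable, two-path loop (1) terminates is $\Sigma^0_1$-complete. In particular, it is undecidable.

**Theorem 9.** There is a residue class such that the set of integers whose orbit under $T$ meets that class is $\Sigma^0_1$-complete.

**Corollary 10.** For integer loops with two variables and three paths, termination from all states is undecidable.

We first describe the two guards. For $x\in\mathbb Z$ write $z(x)=x+f_0$.

**Lemma 11.** Let $x\in\mathbb Z$.

1. Suppose $|\alpha x-y|<\varepsilon$. If $\{y\}\in[\varepsilon,\frac12-\varepsilon]$, then path 1 is enabled at $x$ and leads to $\lfloor y\rfloor$. If $\{y\}\in[\frac12+\varepsilon,1-\varepsilon]$, then it is disabled.
2. Path 2 is disabled at $x$ exactly when $1\le z(x)\bmod Q\le Q/2$. When enabled, it leads to $\lceil\beta z(x)-f_0\rceil$.

The next lemma says that a run of path 2 is followed by a forced run of path 1. For $r=0$ it implements the jumps. For $r\neq0$ it moves a number from one counter to the other and selects an entry.

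**Lemma 12.** Suppose $z(x)=Q^{n-1}7^{br}u$, where $n\ge1$ and $u\equiv Q-1\pmod{Q^2}$. Assume one of the following:

- $r=0$ and $n\le n_*$, in which case put $s_*=bn$;
- $r$ is live or $r=h$, in which case put $s_*=e_r$.

Then path 2 is enabled at $x$. After it is taken, the trace is forced to take path 2 another $n-1$ times and then path 1 exactly $s_*$ times, arriving at $\lfloor\alpha^{s_*}\beta^nz(x)\rfloor$. If $r=0$, path 2 is disabled at this last state.

*Sketch of proof.* Path 2 multiplies $z(x)$ by $\beta$ exactly, until a power of 7 appears in the denominator. This lowers the subsequent fractional parts slightly, which lets path 1 pass closed positions. The effect lasts for $b_0(P-r)$ steps, and this is how $r$ is read. The proof is in Section 6.3.

For a positive multiple $N$ of $\ell C$, put $x_N=\lfloor Y(bN,0)\rfloor$.

**Proposition 13.** There is a residue $x_*\in[0,BQ)$ with the following property. Let $N$ be a positive multiple of $\ell C$, and let $r=N\bmod P$.

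1. If $r$ is live, then $N'=c_rN/P$ is a multiple of $\ell C$. The orbit of $x_N$ under $T$ reaches $x_{N'}$ by a nonempty sequence of transitions of (1). Every trace that leaves this sequence is forced into a stuck state $x$ with $|\{\alpha x\}-\frac34|<2\varepsilon$.
2. If $r=h$, then the trace from $x_N$ is unique and ends in a stuck state $x\ge0$. This state satisfies $x\equiv x_*\pmod{BQ}$ and $\{\alpha x\}\le\frac12+5\varepsilon$.

*Sketch of proof.* Lemma 12 leads to the entry $e_r$. The trace then follows the route of $r$, and the exponent of $B$ falls by one in each unit of time. When this exponent is about to become negative, Lemma 5 disables the step at the current detector and opens the runway. One more use of path 2 gives $x_{N'}$. The proof is in Section 6.3.

*Proof of Theorems 8 and 9.* The set in Theorem 9 is recursively enumerable. So is the set in Theorem 8, by König's lemma.

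Given an input $m$, start from $x_N$ with $N=\ell C\,p_13^m$. Since $\ell C\equiv K\equiv1\pmod P$, Proposition 13 simulates the machine one step per round.

If the machine halts, every trace from $x_N$ is finite, and the orbit of $T$ meets the class of $x_*$ modulo $BQ$.

If the machine does not halt, the orbit of $T$ is an infinite trace of (1). The value $\{\alpha x\}$ and both guards depend only on $x\bmod BQ$. Hence every state in the class of $x_*$ is stuck and has $\{\alpha x\}\le\frac12+5\varepsilon$. All stuck states reachable from $x_N$ have $\{\alpha x\}>\frac34-2\varepsilon$. So no trace from $x_N$ meets this class. ∎

*Proof of Corollary 10.* Let $x_N$ be as in the previous proof, and add a variable $u$. Extend both paths of (1) by the constraints $u\ge0$ and $u'=u-1$. Add a third path

$$x=BQu+x_*,\qquad x'=x_N,$$

with $u'$ unconstrained.

An infinite trace must use the third path infinitely often. Between two consecutive uses, a trace of (1) leads from $x_N$ to the class of $x_*$, so the machine halts. Conversely, suppose the machine halts, and (1) reaches its final state $x$ after $t$ transitions. Then the state $\bigl(x_N,\ t+(x-x_*)/(BQ)\bigr)$ lies on a cycle. ∎

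## 6 Proofs

### 6.1 Routes

*Proof of Lemma 3.* Consider a required corridor from $j$ to $j'$ with $t$ jumps, belonging to the residue $r$. Detectors and the numbers $t_r(i)$ are multiples of $b$, and $g\equiv1\pmod b$. Hence $j'-j\equiv t\pmod b$.

As $\ell\to\infty$, we have $j'-j=L+O(1)$ and $t=L/(c_r-P)+O(1)$. The average size

$$\nu=\frac{j'-j-t}{bt}$$

therefore tends to $(c_r-P-1)/b$. For large $\ell$ we get $5b\le\nu\le n_*-b$.

Take the positions $j+m+bu_m$ for $0\le m\le t$, where $u_0=0$, $u_t=t\nu$, and

$$u_m\in\{\lfloor m\nu\rfloor,\dots,\lfloor m\nu\rfloor+b-1\}\qquad(0<m<t).$$

For any such choice, the sizes $u_m-u_{m-1}$ lie in $(\nu-b,\nu+b)\subseteq[4b,n_*]$. Each jump is thus longer than $4b^2$, and the interior positions lie in the stated range.

Build the corridors one after another. The $b$ candidates for an interior position are spaced $b$ apart and span less than $b^2$. So an earlier corridor comes within distance 1 of at most one candidate. There are at most $2\Lambda<b$ corridors, and some candidate is always available. ∎

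*Proof of Lemma 4.* We claim that the route is at $d(r,i)$ at time $t_r(i)$, having covered the distance $(i-1)L+d(r,i)$.

For $i=1$, it takes $e_r$ steps, one jump, and the entry corridor. For the inductive step, let $\lambda=\lambda(r,i)$. From $d(r,i)$ the route takes one step, then $\lambda-1$ jumps to the lane $\lambda$, then one jump to $\lambda+g$. The corridor starting there completes the claim, since the increments of $t_r$ have period $\omega_r$.

Now $P\mid(c_r-P)N$, $\ell\mid N$ and $\gcd(P,\ell)=1$. Hence

$$i_*=\frac{(c_r-P)N}{P\ell}$$

is a positive integer, and $t_r(i_*)=b\lfloor(N-r)/P+1\rfloor=k_0$.

The jump of the detector lands at $L-b+1$, and $b-1$ steps complete the lap. The total distance is $i_*L=b(c_r-P)N/P$. ∎

### 6.2 The Coefficients

*Proof of Lemma 5.* For part 1, substitute into the definition of $\rho$. The resulting numbers already belong to $[0,\varepsilon)\cap B^k\mathbb Z$.

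For part 2, put $E=7\kappa^D$, so that $\rho(-D,-1)-1/(EB)$ is $B$-integral. The odd number $E$ divides $(H+2)B-2$. It therefore divides $1+jB$, where $j=(E-H-2)/2$. It follows that

$$\rho(-D,-1)=\frac{1+jB}{EB}=\frac12-\frac{H+2}{2E}+\frac1{EB}.$$

The claim follows from $E>X>(H+2)/\varepsilon$. ∎

*Proof of Lemma 6.* The table assigns to each position $j$ a real target $\varphi_j\in[\frac1{10},\frac9{10}]$ and a residue $a_j$ modulo $H$. Choose integers $d_j$ with

$$|d_j-\varphi_jX|\le H,\qquad d_j\equiv-a_{j+1}\pmod H .$$

Then $0\le d_j<X$. Put $f_j=\sum_{i\ge0}d_{j+i}X^{-i-1}$, with indices taken modulo $L$.

We have $Mf_j\in\mathbb Z$ and $Xf_j=d_j+f_{j+1}$. Also $|f_j-\varphi_j|\le(H+1)/X<\varepsilon$. Since $H\mid X$ and $f_j$ is $H$-integral, $f_{j+1}\equiv-d_j\equiv a_{j+1}\pmod H$. ∎

*Proof of Lemma 7.*

1. By (4), $\kappa^\sigma\gamma^k\equiv X^\sigma\pmod M$. Since $Mz\in\mathbb Z$, the difference $\kappa^\sigma\gamma^kz-X^\sigma z$ is $M$-integral. Also $X^\sigma z-f_\sigma\in\mathbb Z$ by Lemma 6. The only other primes that can occur in the denominator are 7 and $B$.
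2. Take $u=y_0w^\sigma B^k$ and use (4).
3. Here $Y(\sigma,k)$ is 7-integral and $B$-integral, so part 1 applies.
4. Here $Y(\sigma,k)$ is 7-integral, and
$$B^{-k}Y(\sigma,k)\equiv\kappa^D\,7^{-P(k+1)-1}\pmod{B^{b+1}}.$$
So $Y(\sigma,k)-\rho(D,k)$ is $B$-integral, and part 1 applies. ∎

### 6.3 The Simulation

*Proof of Lemma 11.* Part 1 is immediate. For part 2, note that $\beta x+\delta=\beta z(x)-f_0$, and that

$$Q(\beta x+\delta)=B^bx+(B^b-Q)f_0 .$$

This is an integer, because $B^b\equiv Q\pmod M$. It is congruent to $z(x)$ modulo $Q$, because $B\equiv1\pmod Q$. Hence $\{\beta x+\delta\}=(z(x)\bmod Q)/Q$. ∎

*Proof of Lemma 12.* Write $z=z(x)$ and $y=\beta^nz$.

**The run of path 2.** For $0\le i<n$, the number $\beta^iz$ is 7-integral and $B$-integral. By Lemma 7(1), $x_i=\beta^iz-f_0$ is an integer. The residue of $z(x_i)=\beta^iz$ modulo $Q$ is 0 for $i<n-1$, and it is $Q-7^{br}>Q/2$ for $i=n-1$. So path 2 is enabled at every $x_i$, and for $i<n-1$ it leads to $x_{i+1}$.

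For $1\le i<n$, the number $\alpha\beta^iz$ is also 7-integral and $B$-integral, so its fractional part is $f_1$. Position 1 is closed, and Lemma 11(1) shows that path 1 is disabled at $x_i$.

**Fractional parts.** Let $0\le s\le s_*$. Since $s\le bn$, the number $\alpha^sy=\kappa^s\gamma^{bn-s}z$ is $B$-integral. By (4),

$$\alpha^sy=7^{v_s}u_s,\qquad v_s=b(r-P)+(P+1)s,\qquad u_s\equiv Q-1\pmod{Q^2}.$$

We have $v_s\ge-Pb$, and $v_s<0$ exactly when $s<b_0(P-r)$. If $v_s<0$, then $\alpha^sy+7^{v_s}$ is 7-integral and $10\varepsilon\le7^{v_s}\le\frac17$. The position $s$ is below $g$, so it is not on the runway and $f_s\ge\frac14-\varepsilon$. Lemma 7(1) now gives

$$\{\alpha^sy\}=\begin{cases}f_s-7^{v_s}&\text{if }v_s<0,\\ f_s&\text{if }v_s\ge0.\end{cases} \tag{5}$$

In particular, path 2 leads from $x_{n-1}$ to $\lceil y-f_0\rceil=y-f_0+7^{v_0}=\lfloor y\rfloor$.

**Path 1 is enabled.** Every closed position $s\le s_*$ satisfies $s<b_0(P-r)$. For $r=0$, this holds because the closed positions below $g$ are at most $b_0(P-1)+1$. For $r\ne0$, it holds because $e_r$ is not closed.

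By (5) and Lemma 6, $\{\alpha^sy\}\in[\varepsilon,\frac12-\varepsilon]$ for all $s\le s_*$. By Lemma 11(1), path 1 leads from $\lfloor\alpha^{s-1}y\rfloor$ to $\lfloor\alpha^sy\rfloor$ for $1\le s\le s_*$.

**Path 2 is disabled.** By Lemma 6, for $0\le s<g$ the residue of $-f_s$ modulo $Q$ is

- $0$ at position 0 and at lanes,
- $1$ at live entries,
- $q$ elsewhere.

If $v_s<0$, then (5) gives

$$z(\lfloor\alpha^sy\rfloor)\equiv7^{v_s}Q-f_s\pmod Q.$$

The residue lies in $[1,\frac Q7+\frac Q4]$, so path 2 is disabled. For $r\ne0$, this covers all $s<s_*$.

If $r=0$ and $v_s\ge0$, then $s\ge Pb_0$ lies beyond all lanes and entries. Hence

$$z(\lfloor\alpha^sy\rfloor)\equiv q-7^{v_s}\pmod Q.$$

The residue lies in $[q-\frac Q7,\,q]\subseteq[1,\frac Q2]$, so path 2 is disabled here too. ∎

*Proof of Proposition 13.* Write $\sigma_0=bN$, a multiple of both $L$ and $C$. Let $k_0$ be as in Lemma 4.

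**Steps and jumps.** Let $x=\lfloor Y(\sigma,k)\rfloor$. Then

$$|\alpha x-Y(\sigma+1,k-1)|<\varepsilon. \tag{6}$$

Suppose also that $z(x)\equiv Q^{n-1}(Q-1)\pmod H$, with $1\le n\le n_*$. Then Lemma 12 applies with $r=0$. Taking path 2 forces the trace to $\hat x=\lfloor\kappa^{bn}z(x)\rfloor$, where path 2 is disabled. Since $|z(x)-Y(\sigma,k)|<1$, (4) gives

$$|\alpha\hat x-Y(\sigma+1+bn,k-1)|<\varepsilon. \tag{7}$$

Thus a step or a jump is completed by one use of path 1. By Lemma 11(1), its success is decided by the fractional part of $Y$ at the destination. If it succeeds, the new state is the floor of that value of $Y$.

**Reaching the entry.** By Lemma 7(4) and Lemma 5, $\{Y(\sigma_0+1,-1)\}=f_1+w/B$. So path 1 is disabled at $x_N$.

By Lemma 7(2,3), $z(x_N)=Y(\sigma_0,0)$ has the form required in Lemma 12, with $n=\lfloor N/P\rfloor+1$ and the given $r$. The trace is therefore forced to

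$$\lfloor Y(\sigma_0+e_r,\,k_0-e_r)\rfloor .$$

Here the exponent of 7 in $Y$ is $b(r-P)+(P+1)e_r=0$, and $k_0-e_r\ge1$.

**Halting.** Suppose $r=h$. The state just reached is $x=Y-f_{e_h}\ge0$, where $Y\equiv0\pmod B$ and $Y\equiv-1\pmod Q$. So $x\bmod BQ$ does not depend on $N$, and we call it $x_*$.

Position $e_h+1$ is closed. By (6) and Lemma 7(3), $\frac12<\{\alpha x\}\le\frac12+5\varepsilon$, so path 1 is disabled. Path 2 is disabled because $z(x)\equiv q-1\pmod Q$. This proves part 2.

**Following the route.** Now let $r$ be live, and write $N=\ell CG$. Then $G\equiv r\pmod P$, so $N'=\ell C\cdot c_rG/P$ is a multiple of $\ell C$.

Suppose the route has covered the distance $j$ at time $t$, where $e_r\le t\le k_0$. We show by induction that the orbit of $T$ visits

$$x=\lfloor Y(\sigma_0+j,\,k_0-t)\rfloor .$$

The exponent of 7 in this value of $Y$ is $b(r-P)+j+Pt\ge0$, so its fractional part is $f_j$.

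Before the first detector, $Y\equiv\eta_j\pmod H$ by Lemma 7(2). From the first detector onward we have $j>L-2b^2$, so (3) gives $Y\equiv0=\eta_j\pmod H$. In both cases Lemma 6 yields

$$z(x)\equiv Q^{n-1}(Q-1)\pmod H,$$

where $n$ is the size of the jump assigned to the vertex $j$. Hence (6) and (7) both apply. If $t<k_0$, Lemma 7(3) applies at both destinations, and there are two cases.

- *The vertex is not a detector.* Position $j+1$ is closed, so path 1 is disabled. The jump leads to a vertex, where the fractional part is within $\varepsilon$ of $\frac14$, so it succeeds.
- *The vertex is a detector.* Position $j+1$ is a vertex, so the step succeeds, and $T$ takes it. The jump leads to $L-b+1$, where the fractional part is within $\varepsilon$ of $\frac34$. A trace that takes path 2 is therefore stuck at $\hat x$, with $|\{\alpha\hat x\}-\frac34|<2\varepsilon$.

This completes the induction.

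**The runway.** Put $\sigma_1=bN'$, again a multiple of $L$ and $C$. By Lemma 4, at time $k_0$ the state is $\lfloor Y(\sigma_1-L+d,\,0)\rfloor$ for some detector $d$.

Put $D=L-d-1$. The step from $d$ has the destination $Y(\sigma_1-D,-1)$. By Lemma 7(4) and Lemma 5(2), its fractional part is within $2\varepsilon$ of $\frac34$. So path 1 is disabled, and the trace takes the jump. The destination of the jump is $Y(\sigma_1-b+1,-1)$.

For $1\le s\le b-1$, Lemma 7(4) gives

$$\{Y(\sigma_1-s,\,s-b)\}=f_{L-s}+\rho_s-\theta_s\in[\tfrac18-\varepsilon,\ \tfrac38+\varepsilon].$$

Hence the jump succeeds, and so do the steps between runway positions. At each runway state, $Y\equiv0\pmod H$, so $z(x)\equiv q\pmod H$ by Lemma 6. Path 2 is therefore disabled throughout.

The last step has the destination $Y(\sigma_1,-b)$, whose fractional part is $f_0+\rho(0,-b)$. By Lemma 5(1) it succeeds as well.

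**Closing the round.** Let $x=\lfloor Y(\sigma_1,-b)\rfloor$. Path 1 is disabled at $x$, since

$$\{Y(\sigma_1+1,-b-1)\}=f_1+\rho(1,-b-1)$$

and position 1 is closed. Moreover,

$$z(x)=Y(\sigma_1,-b)-7^{-P-1}Q/B^b .$$

Its residue modulo $Q$ is $Q-7^{-P-1}Q>Q/2$, so path 2 is enabled. It leads to

$$\lceil Y(\sigma_1,0)-7^{-P-1}-f_0\rceil=Y(\sigma_1,0)-f_0=x_{N'} .$$

The only states at which both paths were enabled are the detectors visited before time $k_0$, and these were treated above. This proves part 1. ∎

## 7 Conclusion

We have shown that one integer variable and two paths suffice for universal computation. The resulting loop differs from the $3x+1$ loop only in three rational constants. Termination from a given state is undecidable for a union of two strips, and it is decidable for one strip if the Reachability Conjecture holds.

The constants are very large, and nothing follows about the $3x+1$ problem itself. Written as a generalized Collatz mapping, $T$ has modulus $BQ$, and its multipliers share factors with that modulus. It therefore lies outside the scope of the Matthews–Watts conjecture.

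Termination from all states remains open for one variable and two paths. Our construction controls only the traces that start at the states $x_N$. On other states, even the termination of path 2 taken alone is a question of the kind posed by the Reachability Conjecture.

## References

1. A. M. Ben-Amram. Mortality of iterated piecewise affine functions over the integers: decidability and complexity. *STACS 2013*, 514–525.
2. A. M. Ben-Amram, S. Genaim and A. N. Masud. On the termination of integer loops. *ACM Trans. Program. Lang. Syst.* 34(4), 2012.
3. A. M. Ben-Amram, S. Genaim, J. Ouaknine and J. Worrell. Termination analysis of linear-constraint programs. arXiv:2509.06752.
4. M. Braverman. Termination of integer linear programs. *CAV 2006*, 372–385.
5. M. Carelli. Loop termination and generalized Collatz sequences. *ICALP 2026*; arXiv:2605.15094.
6. J. H. Conway. Unpredictable iterations. *Proc. 1972 Number Theory Conference*, Boulder, 49–52.
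7. M. Hosseini, J. Ouaknine and J. Worrell. Termination of linear loops over the integers. *ICALP 2019*, 118:1–118:13.
8. T. Karimov, J. Ouaknine and J. Worrell. Termination is decidable for linear constraint loops over the reals. arXiv:2612.11770.
9. F. Kaščák. Small universal one-state linear operator algorithm. *MFCS 1992*, 327–335.
10. S. A. Kurtz and J. Simon. The undecidability of the generalized Collatz problem. *TAMC 2007*, 542–553.
11. K. R. Matthews and A. M. Watts. A generalization of Hasse's generalization of the Syracuse algorithm. *Acta Arith.* 43 (1984), 167–175.
12. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. A. Tiwari. Termination of linear programs. *CAV 2004*, 70–82.
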